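# A short proof of the fluctuation bounds and change point theorems for growing random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Bhamidi and Carmichael proved an exponential error bound for the branching process behind general preferential attachment. They also proved a rate for the degree distribution, a fluid limit after a change point, consistency of a change point estimator, and that the degree distribution forgets an early change. We give short, self-contained proofs of all five theorems, under weaker hypotheses. The main step writes the error as a series over generations, each term of which is a sum of conditionally independent centred variables.

## 1. Results

### The model

Let $f:\{0,1,\dots\}\to(0,\infty)$. A tree grows by attaching each new vertex to an existing vertex $v$ with probability proportional to $f(\deg v)$, where $\deg v$ is the number of children of $v$. Let $N_n=(N_n(k))_{k\ge0}$ be the vector of degree counts at size $n$. Put
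$$q_k(z)=\prod_{i=0}^{k-1}\frac{f(i)}{z+f(i)},\qquad \rho(z)=\sum_{k\ge1}q_k(z).$$
The standing assumption of [BBC, Assumption 2.4] is the following.

**(A)** $f(k)\le\kappa(k+1)$ for some $\kappa$, and there are $0<\beta<\lambda$ with $\rho(\beta)<\infty$ and $\rho(\lambda)=1$.

Set $p_k=q_k(\lambda)-q_{k+1}(\lambda)>0$. Directly from the definitions,
$$\sum_kp_k=\sum_kkp_k=1,\qquad \lambda\sum_{j>k}p_j=f(k)p_k.\tag{1}$$

We use the standard embedding in continuous time [AK]: a vertex of degree $k$ gives birth at rate $f(k)$. The jump chain is the discrete tree. Let $Z(t)$ be the size and $D(t)=N_{Z(t)}$ the vector of degree counts at time $t$. Unless stated otherwise, we start from one vertex.

The root has children at times $L_1<L_2<\cdots$ and has degree $\xi(t)$ at time $t$. A vertex $x$ has generation $|x|$ and birth time $\sigma_x$. Since $\mathbb E e^{-zL_k}=q_k(z)$, induction gives
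$$\mathbb E\sum_{|x|=j}e^{-z\sigma_x}=\rho(z)^j\qquad(\operatorname{Re}z\ge\beta).\tag{2}$$
In particular, $\mathbb EZ(t)\le e^{2\lambda t}\sum_j\rho(2\lambda)^j<\infty$. Let $W$ be the limit of the nonnegative martingale $W_j=\sum_{|x|=j}e^{-\lambda\sigma_x}$.

A *characteristic* is a jointly measurable process $\phi(t)$ that vanishes for $t<0$. It may depend on the entire branching process, including its future. Write $\phi_x$ for the same functional of the subtree of $x$, and put
$$Z^\phi(t)=\sum_x\phi_x(t-\sigma_x),\qquad c=-\frac1{\rho'(\lambda)},\qquad c_\phi=c\int_0^\infty e^{-\lambda s}\,\mathbb E\phi(s)\,ds.$$

If the process starts from a larger tree, called the *seed*, the *family* of a seed vertex consists of that vertex, its children born after time $0$, and their descendants. Families are independent, and the law of each depends only on its founder's initial degree.

We write $\|\cdot\|$ for the $\ell^1$ norm of a sequence and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. Constants $C$ depend only on the attachment functions.

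### Without a change point

**Theorem 1 (fluctuation bound).** *Assume (A). Then $\mathbb EW=1$ and $W>0$ a.s. There are $r>1$, $\theta<\lambda$ and $C$ such that every characteristic with $|\phi(t)|\le b(1+\xi(t))$, for a constant $b$, satisfies*
$$\big\|Z^\phi(t)-c_\phi We^{\lambda t}\big\|_r\le Cb\,e^{\theta t}\qquad(t\ge0).$$

**Theorem 2 (rate for the degrees).** *Assume (A). There are $\eta\in(0,\lambda)$, an integrable random variable $S$ and a random variable $I>0$ such that, a.s., for all $t\ge0$,*
$$\|D(t)-Z(t)p\|\le Se^{\eta t},\qquad Z(t)\ge Ie^{\lambda t}.\tag{3}$$
*Hence, with $\omega=1-\eta/\lambda$, almost surely*
$$\|D(t)/Z(t)-p\|=O(e^{-\omega\lambda t}),\qquad\|N_n/n-p\|=O(n^{-\omega}).$$

### With a change point

Fix $\gamma\in(0,1)$. Grow the tree with $f_0$ up to size $m=\lfloor\gamma n\rfloor$ and with $f_1$ from then on. Assume that $f_0$ satisfies (A), with degree law $p^0$. Of $f_1$ assume only that $0<f_1(k)\le\kappa(k+1)$. Put $\pi_n(s)=N_{\lfloor ns\rfloor}/(ns)$.

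Consider one family growing under $f_1$, whose founder has initial degree with law $p^0$. Let $y(t)$ be its expected vector of degree counts at time $t$, so that $\|y(t)\|$ is its expected size. Define $\Phi(t)=y(t)/\|y(t)\|$, and define $a_s$ by $\|y(a_s)\|=s/\gamma$. These are the quantities $\Phi_t(\mathbf p^0)$ and $a_s$ of [BBC].

**Theorem 3 (fluid limit).** *The times $a_s$, $s\ge\gamma$, are well defined, and*
$$\sup_{\gamma\le s\le1}\|\pi_n(s)-\Phi(a_s)\|\to0\quad\text{in probability}.$$

**Theorem 4 (consistency).** *Let $h_n,b_n\to\infty$, with $\log h_n$ and $\log b_n$ both $o(\log n)$. If $f_1/f_0$ is not constant, then*
$$\hat T_n=\inf\Big\{s\ge\frac1{h_n}:\ \sum_k2^{-k}\big|\pi_n(s)_k-\pi_n(1/h_n)_k\big|>\frac1{b_n}\Big\}\to\gamma\quad\text{in probability}.$$

If $f_1/f_0$ is constant, the dynamics do not change. So this hypothesis is necessary, and it follows from the hypothesis $p^0\ne p^1$ of [BBC].

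**Theorem 5 (early change).** *Let $f$ satisfy (A) and $\limsup f(k)/k<\lambda$. Under (A), the second condition holds whenever $\lim f(k)/k$ exists. Start from any seed with $m\le n$ vertices and grow it with $f$ to size $n$. For some $\omega'=\omega'(f)>0$, the variables*
$$(n/m)^{\omega'}\,\|N_n/n-p\|$$
*are tight, uniformly in $m$, $n$ and the seed.*

### Previous work and what is new

The convergence $N_n/n\to p$ is due to Rudas, Tóth and Valkó [RTV], building on Nerman [N]. Change points for affine $f$ were studied by Bhamidi, Jin and Nobel [BJN]. The general theorems are those of [BBC], which uses three further hypotheses:

- (L): $\lim f(k)/k$ exists.
- (V): $\sum_ke^{-\lambda L_k}$ has finite variance.
- (X): the same sum satisfies the $x\log x$ condition.

| Here | In [BBC] (arXiv numbering) | Hypotheses removed | Stronger conclusion |
|---|---|---|---|
| Theorem 1 | Theorem 3.5 | (V) | $L^r$ in place of $L^1$ |
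| Theorem 2 | Theorem 3.4 | (L), (V) | almost sure, in $\ell^1$, at all times |
| Theorem 3 | Theorem 3.8 | the condition on $\rho$ for $f_1$ | in $\ell^1$ |
| Theorem 4 | Theorem 3.22 | (L), (V) for $f_0$; (X) and the condition on $\rho$ for $f_1$ | |
| Theorem 5 | Theorem 3.18 | (X); all conditions on $f_0$ | any $m=o(n)$, with a rate |

To recover Theorem 3.5, note that $W$ equals the limit $W_\infty$ of Nerman's martingale [G, Theorem 3.3]. This fact only translates notation and is not used below. Theorem 3.4 follows with $\epsilon^{**}=1/2$ and $\omega^*=\omega/3$. Theorem 3.18 is the case $f=f_1$, $m=\lfloor n^\gamma\rfloor$; general $m=o(n)$ was left for future work in [BBC, Remark 3.19]. We do not treat the results of [BBC] on maximal degrees or on the form and tails of the limit law.

The proofs in [BBC, Sections 6–11] use a time discretisation with good and bad vertices, a second discretisation with continuity estimates, a bootstrap over logarithmic time windows, and a quantitative version of Nerman's truncation argument. They invoke Nerman's limit theorems, the variance formula of [JN] and the quantitative renewal theorem of [BCF].

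I know of no later proof at this generality. The finer central limit theorems of [IKM] and [BC] require $\rho(\vartheta)<\infty$ for some $\vartheta<\lambda/2$, which already fails for $f(k)=k+1$. They also require second moments and characteristics that depend on boundedly many generations.

The proofs below use no limit theorem for branching processes and no renewal theorem. Beyond textbook probability and complex analysis, we need only the von Bahr–Esseen inequality [BE]: for independent centred $Y_i$ and $1\le r\le2$,
$$\mathbb E\Big|\sum_iY_i\Big|^r\le2\sum_i\mathbb E|Y_i|^r.\tag{4}$$
By Fatou's lemma it extends to a.s. convergent series.

Several ingredients are borrowed. The contour argument in Lemma 6 is classical [F]. The Minkowski step in Lemma 7 appears, with $r=2$, in [GI]. Reduction to a centred characteristic is an idea from [JN, IKM], and summing $L^r$ bounds over generations is familiar from [B]. Combining the last two removes the need for truncation and handles arbitrary dependence on descendants. The other main simplification is the pathwise bound (3), which can be added over subtrees and so replaces the bootstrap.

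## 2. Proof of Theorem 1

We will use the elementary bound
$$\xi(t)\le e^{\alpha t}\sum_ke^{-\alpha L_k}\qquad(\alpha>0).\tag{5}$$
In particular, $\mathbb E\xi(t)\le\rho(\beta)e^{\beta t}$.

**Lemma 6.** *The mean measure of the birth times of the non-root vertices has a density $u$. For every $\theta<\lambda$ close enough to $\lambda$,*
$$|u(t)-ce^{\lambda t}|\le C_\theta e^{\theta t}\qquad(t\in\mathbb R).$$

*Proof.* For $t<0$ we have $u=0$, and the bound is trivial. Let $t\ge0$. The first generation contributes the density $\mathbb Ef(\xi(t))\le Ce^{\beta t}$. By (2), the later generations contribute a measure with Laplace transform
$$H(z)=\frac{\rho(z)^2}{1-\rho(z)},\qquad\operatorname{Re}z>\lambda.$$

For $\operatorname{Re}z>\beta$ and $k\ge1$, we have $|q_k(z)|\le q_k(\beta)(\beta+f(0))/|z+f(0)|$. So $\rho$ is analytic in this half-plane, with $|\rho(z)|\le C/|z|$. Therefore $1-\rho$ has finitely many zeros in $\operatorname{Re}z\ge(\beta+\lambda)/2$.

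If $\operatorname{Re}z\ge\lambda$ and $z\neq\lambda$, then $|z+f(i)|>\lambda+f(i)$ for all $i$, so $|\rho(z)|<1$. Hence, for $\theta$ close to $\lambda$, the only zero in $\operatorname{Re}z\ge\theta$ is $\lambda$. It is simple, because $\rho'(\lambda)<0$.

Since $H(z)=O(|z|^{-2})$, we may apply Fourier inversion and shift the contour. The later generations thus have density
$$\frac1{2\pi i}\int_{\operatorname{Re}z=2\lambda}e^{zt}H(z)\,dz=ce^{\lambda t}+\frac1{2\pi i}\int_{\operatorname{Re}z=\theta}e^{zt}H(z)\,dz=ce^{\lambda t}+O(e^{\theta t}).\qquad\blacksquare$$

**Lemma 7.** *There is $r\in(1,2)$ such that $X=\sum_ke^{-\theta L_k}$ lies in $L^r$ whenever $r\theta\ge\lambda$.*

*Proof.* Since $q_k(\beta)$ decreases in $k$, we have $q_k(\beta)\le\rho(\beta)/k$. With $\varepsilon=\min\{1,(\lambda-\beta)/(\beta+\kappa)\}$,
$$\frac{q_k(\beta)}{q_k(\lambda)}=\prod_{i=0}^{k-1}\Big(1+\frac{\lambda-\beta}{\beta+f(i)}\Big)\ge\prod_{i=1}^k\Big(1+\frac\varepsilon i\Big)\ge\prod_{i=1}^k\Big(1+\frac1i\Big)^\varepsilon\ge k^\varepsilon.$$
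Thus $q_k(\lambda)\le Ck^{-1-\varepsilon}$. For $r=1+\varepsilon/2$, Minkowski's inequality gives
$$\|X\|_r\le\sum_{k\ge1}q_k(r\theta)^{1/r}\le\sum_{k\ge1}q_k(\lambda)^{1/r}<\infty.\qquad\blacksquare$$

*Proof of Theorem 1.* Take $r$ from Lemma 7. Fix $\theta\in(\beta,\lambda)$ so close to $\lambda$ that Lemma 6 applies and $r\theta>\lambda$. By scaling, assume $b=1$.

**The mean.** For $t\in\mathbb R$, put $R(t)=\mathbb EZ^\phi(t)-c_\phi e^{\lambda t}$. Since $\phi_x$ is independent of $\sigma_x$,
$$R(t)=\mathbb E\phi(t)+\int_0^\infty\mathbb E\phi(s)\,\big(u(t-s)-ce^{\lambda(t-s)}\big)\,ds.$$
We have $\mathbb E|\phi(s)|\le Ce^{\beta s}\mathbf 1_{s\ge0}$. Lemma 6 therefore gives $|R(t)|\le Ce^{\theta t}$ for all real $t$.

**Centring.** For $t\in\mathbb R$, define
$$\chi(t)=\phi(t)+\sum_kR(t-L_k)-R(t).$$
Splitting at the root gives $\mathbb EZ^\phi(t)=\mathbb E\phi(t)+\mathbb E\sum_k(\mathbb EZ^\phi)(t-L_k)$. Together with $\rho(\lambda)=1$, this shows that $\mathbb E\chi(t)=0$. By (5) and the bound on $R$,
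$$|\chi(t)|\le Ce^{\theta t}(1+X).$$

Fix $t\ge0$ and let $G_j=\sum_{|x|=j}\chi_x(t-\sigma_x)$. This series converges absolutely a.s., by (2) with $z=\theta$. Given the birth times of generation $j$, its terms are centred. They are also independent, because they depend on disjoint subtrees. By (4), Lemma 7 and (2),
$$\mathbb E|G_j|^r\le C\,\mathbb E\sum_{|x|=j}e^{r\theta(t-\sigma_x)}=Ce^{r\theta t}\rho(r\theta)^j.$$
Since $\rho(r\theta)<1$, we get $\sum_j\|G_j\|_r\le Ce^{\theta t}$.

**Telescoping.** By the definition of $\chi$,
$$R(t)+\sum_{j<J}G_j=\sum_{|x|<J}\phi_x(t-\sigma_x)+\sum_{|x|=J}R(t-\sigma_x).$$
Once $J\ge Z(t)$, no vertex of generation $J$ or later is born by time $t$. Since $R(s)=-c_\phi e^{\lambda s}$ for $s<0$, the right side then equals $Z^\phi(t)-c_\phi e^{\lambda t}W_J$. Letting $J\to\infty$ gives
$$Z^\phi(t)-c_\phi We^{\lambda t}=R(t)+\sum_{j\ge0}G_j.\tag{6}$$
The $L^r$ bound follows by the triangle inequality.

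Taking expectations in (6) with $\phi=\mathbf 1_{[0,\infty)}$ gives $\mathbb EW=1$. By Fatou's lemma, $W\ge\sum_ke^{-\lambda L_k}W^{(k)}$, where the $W^{(k)}$ are the martingale limits of the root's children. These are infinitely many independent copies of $W$, so a.s. one of them is positive. Hence $W>0$ a.s. $\blacksquare$

## 3. Proof of Theorem 2

A birth adds one leaf and moves one vertex to the next degree. Therefore
$$\|N_i-N_j\|\le3|i-j|.\tag{7}$$

Put $Y=cW/\lambda$ and $\Delta(t)=\|D(t)-Ye^{\lambda t}p\|$. Note that $|Z(t)-Ye^{\lambda t}|\le\Delta(t)$.

The characteristic $\phi(t)=\mathbf 1\{L_k\le t<L_{k+1}\}$, with $L_0=0$, counts the vertices of degree $k$ and has $c_\phi=cp_k/\lambda$. Apply Theorem 1 to each $k<K$. Since the mean degree is at most $1$, we also have $\sum_{k\ge K}D_k(t)\le Z(t)/K$ and $\sum_{k\ge K}p_k\le1/K$. Hence
$$\mathbb E\Delta(t)\le C\big(Ke^{\theta t}+e^{\lambda t}/K\big).$$
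Let $\delta=(\lambda-\theta)/6$ and $K=\lceil e^{3\delta t}\rceil$. Then $\mathbb E\Delta(t)\le Ce^{(\lambda-3\delta)t}$.

Set $\eta=\lambda-\delta$ and $t_j=\delta^{-1}\log j$ for $j\ge1$. The variable $V=\sum_je^{-\eta t_j}\Delta(t_j)$ satisfies $\mathbb EV\le C\sum_jj^{-2}<\infty$. Moreover,
$$d_j:=e^{\lambda t_{j+1}}-e^{\lambda t_j}\le Cj^{\lambda/\delta-1}=Ce^{\eta t_j}.$$
For $t_j\le t\le t_{j+1}$, (7) gives
$$\begin{aligned}\Delta(t)&\le\Delta(t_j)+3\big(Z(t_{j+1})-Z(t_j)\big)+Yd_j\\&\le4\big(\Delta(t_j)+\Delta(t_{j+1})+Yd_j\big)\le C(V+Y)e^{\eta t}.\end{aligned}$$

Since $\|D(t)-Z(t)p\|\le2\Delta(t)$, this proves the first bound in (3). It also shows that $e^{-\lambda t}Z(t)\to Y>0$. As $Z\ge1$, it follows that $I=\inf_{t\ge0}e^{-\lambda t}Z(t)>0$.

Dividing the two bounds in (3) gives the rate in continuous time. Evaluating them at a time when $Z(t)=n$ gives $\|N_n-np\|\le S(n/I)^{\eta/\lambda}$. $\blacksquare$

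## 4. Proofs of Theorems 3 and 4

We use a standard consequence of Gronwall's inequality. Suppose a counting process $B$ has a deterministic starting value and jumps by one at rate at most $\alpha B+d$, where $\alpha>0$ and $d\ge0$. Then
$$\mathbb EB(t)\le(B(0)+d/\alpha)e^{\alpha t}.\tag{8}$$

*Proof of Theorem 3.* A family of size $i$ whose founder had initial degree $\ell$ grows at rate at most $\kappa(\ell+2i)$. By (8),
$$\text{its expected size at time }t\text{ is at most }(\ell+1)e^{2\kappa t}.\tag{9}$$
So $\|y(t)\|\le2e^{2\kappa t}$, by (1). The function $\|y(t)\|$ starts at $1$ and is continuous by dominated convergence. It increases strictly to infinity because $f_1>0$. Thus $a_s$ is well defined. Inequality (7) also holds within a family, and taking expectations shows that $s\mapsto\gamma y(a_s)$ is $3$-Lipschitz.

Restart the clock at the change point, with the tree of size $m$ as the seed. We claim that, for each fixed $t$,
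$$\|D(t)/m-y(t)\|\to0\quad\text{in probability}.\tag{10}$$

Given the seed, there are $N_m(\ell)$ i.i.d. families with initial degree $\ell$, and $N_m(\ell)/m\to p^0_\ell$ by Theorem 2. The law of large numbers therefore handles the families with $\ell\le K$, for any fixed $K$.

Since $\sum_\ell(\ell+1)N_m(\ell)<2m$, (9) bounds the conditional expected total size of the other families, divided by $m$, by
$$e^{2\kappa t}\Big(2-\sum_{\ell\le K}(\ell+1)\frac{N_m(\ell)}m\Big)\longrightarrow e^{2\kappa t}\sum_{\ell>K}(\ell+1)p^0_\ell.$$
This limit also bounds the contribution of $\ell>K$ to $y(t)$, and it tends to $0$ as $K\to\infty$. Hence $Z(t)/m\to\|y(t)\|$ and $D_k(t)/m\to y_k(t)$ for every $k$, in probability. Scheffé's lemma gives (10).

Take $t=a_s$. Then $Z(a_s)/n\to s$ in probability, so (7) gives $\|N_{\lfloor ns\rfloor}-D(a_s)\|/n\to0$. Therefore
$$N_{\lfloor ns\rfloor}/n\to\gamma y(a_s)=s\,\Phi(a_s)$$
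in $\ell^1$, in probability. Both sides are $3$-Lipschitz in $s$, up to a rounding error of $3/n$. So the convergence is uniform on $[\gamma,1]$. $\blacksquare$

*Proof of Theorem 4.* Let $\Gamma_n(s)$ be the sum in the definition of $\hat T_n$. By Theorem 2 for $f_0$,
$$\sup_{1/h_n\le s\le\gamma}\Gamma_n(s)=O_{\mathbb P}\big((h_n/n)^\omega\big)=o_{\mathbb P}(1/b_n).$$
Hence $\mathbb P(\hat T_n\ge\gamma)\to1$.

For fixed $s\in(\gamma,1]$, Theorems 2 and 3 give $\Gamma_n(s)\to\sum_k2^{-k}|\Phi(a_s)_k-p^0_k|$ in probability. So $\mathbb P(\hat T_n\le s)\to1$ whenever $\Phi(a_s)\ne p^0$. It remains to find such $s$ arbitrarily close to $\gamma$.

If there are none, then $y(t)=\|y(t)\|p^0$ on some interval $[0,\varepsilon]$. In a family, the number of vertices of degree greater than $k$ increases at rate $f_1(k)$ times the number of vertices of degree $k$. Taking expectations gives
$$\big(\|y(\varepsilon)\|-1\big)\sum_{j>k}p^0_j=f_1(k)\,p^0_k\int_0^\varepsilon\|y(t)\|\,dt\qquad(k\ge0).$$
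By (1), $\sum_{j>k}p^0_j$ is a constant multiple of $f_0(k)p^0_k$. So $f_1(k)/f_0(k)$ does not depend on $k$, contrary to the hypothesis. $\blacksquare$

## 5. Proof of Theorem 5

We first check the remark about the hypothesis. We have $k\big(q_k(\beta)/q_{k+1}(\beta)-1\big)=\beta k/f(k)$ and $\sum_kq_k(\beta)<\infty$. If $\lim f(k)/k$ exists, Raabe's test therefore shows that it is at most $\beta<\lambda$.

Now choose $\alpha\in(0,\lambda)$ and $d$ with $f(k)\le\alpha k+d$. Increase $\eta$ in (3), if necessary, so that $\alpha<\eta<\lambda$. Run the process from the seed, whose degrees sum to $m-1$.

**Upper bound on the error.** Let $s_1,s_2,\dots$ be the birth times of the new children of seed vertices. Applying (8) to the degree of each seed vertex gives $\mathbb E\,\#\{i:s_i\le t\}\le Cme^{\alpha t}$. Integrating against $\eta e^{-\eta t}\,dt$ gives $\mathbb E\sum_ie^{-\eta s_i}\le Cm$.

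Each of these children starts an independent copy of the one-vertex process. That copy satisfies (3) with its own variable $S_i$, which is independent of $s_i$. By the triangle inequality, for all $t\ge0$,
$$\|D(t)-Z(t)p\|\le2m+\sum_{i:\,s_i\le t}S_ie^{\eta(t-s_i)}\le Qme^{\eta t},\tag{11}$$
where $Q=2+m^{-1}\sum_iS_ie^{-\eta s_i}$ satisfies $\mathbb EQ\le C$.

**Lower bound on the size.** Let $Z_v(t)\ge1$ be the size of the family of the seed vertex $v$, and put $I_v=\inf_{t\ge0}e^{-\lambda t}Z_v(t)$. Applying (3) to the first new child of $v$ shows that $I_v>0$ a.s. The law of $I_v$ depends only on the initial degree of $v$.

At least $m/2$ seed vertices have degree $0$ or $1$. Given $\varepsilon>0$, choose $\zeta>0$ such that $\mathbb P(I_v<\zeta)\le\varepsilon$ for both of these degrees. By Markov's inequality, with probability at least $1-4\varepsilon$, at most $m/4$ of these vertices have $I_v<\zeta$. On that event,
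$$Z(t)\ge\tfrac14\zeta me^{\lambda t}\qquad\text{for all }t\ge0.\tag{12}$$

Evaluate (11) and (12) at the time when $Z$ reaches $n$. With probability at least $1-4\varepsilon$,
$$\|N_n/n-p\|\le Q\,(4/\zeta)^{\eta/\lambda}\,(m/n)^{1-\eta/\lambda}.$$
Neither $\zeta$ nor the bound on $\mathbb EQ$ depends on $m$, $n$ or the seed. This proves the theorem with $\omega'=1-\eta/\lambda$. $\blacksquare$
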